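\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}[lemma]{\bf Theorem}

\begin{document}
\title[Matchings in Geometric Lattices]{Bj\"orner's Questions from 1976: A Short Proof That Geometric Lattices of Finite Rank Have Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Farley's theorem that the points of a geometric lattice of finite rank at least $2$ can be matched to distinct hyperplanes containing them. The proof is an induction on rank that treats all infinite cardinalities alike, and the only matching theorem it uses is Hall's, for finite sets. The same construction proves Bj\"orner's conjecture that the points lie in pairwise disjoint maximal proper chains.
\end{abstract}

\maketitle
\parskip = 2mm

Bj\"orner raised two questions about a geometric lattice $L$ of finite rank at least $2$ in 1976 \cite{Bjo76}, and he repeated them at the 1981 Banff Conference on Ordered Sets \cite[p.~799]{Riv}. Can the points of $L$ be matched to distinct hyperplanes containing them? Can they even be covered by pairwise disjoint maximal chains of $L\setminus\{0,1\}$? For finite $L$, Greene \cite[Corollary 3]{Gre} had answered the first question and Mason \cite{Mas} the second, both affirmatively. Bj\"orner \cite{Bjo76,Bjo77} found matchings in several classes of infinite lattices, including those of rank $3$ and those of cardinality less than $\aleph_\omega$. Farley \cite{Far} settled the first question in general and left the second open. His proof, the only one we know of, is an induction on cardinality and rank. At singular cardinals it uses the obstruction theory of Aharoni, Nash-Williams, and Shelah \cite{ANS}. At regular cardinals it uses two theorems from \cite{Bjo77}, a transversal theorem of Milner and Shelah (see \cite{Tve}), and a case analysis due to Bj\"orner.

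We prove Farley's theorem without any of these results, and without assuming Greene's. If $L$ has $\kappa$ points and $\kappa$ is infinite, then the points that lie on fewer than $\kappa$ lines are collinear. We match their line and a complement of it by a formula, and we match all the other points greedily.

Several ingredients are borrowed. Bj\"orner's argument, which we know through the proof of \cite[Theorem 11]{Far}, already singles out a point on few hyperplanes. Its Case~1 uses a matching of the interval above that point, together with joins with a modular complement of a line. It also confines such points to one line, once a line of full cardinality has been found. What we add is Lemma~\ref{poor}, which needs no such line and holds for every infinite cardinal, and the observation that a small part of Bj\"orner's construction leaves enough hyperplanes for a greedy finish. For finite lattices we check Hall's condition by the Motzkin--Conway double count, familiar from the de Bruijn--Erd\H{o}s theorem (see \cite{BasKel} and \cite[Theorem 19.1]{LinWil}).

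Our notation mostly follows \cite{Far}, and we assume the axiom of choice.

A {\sl geometric lattice of finite rank} is a semimodular lattice $L$ without infinite chains in which every element is a join of atoms. Write $\rho$ for its rank function and $r=\rho(1)$ for its rank; throughout, $r\ge2$. The {\sl points}, {\sl lines}, and {\sl hyperplanes} are the elements of rank $1$, $2$, and $r-1$. The set of points is $\mathcal A(L)$. A point $p$ {\sl lies on} $x$ if $p\le x$. Let $\underline x$ be the set of points on $x$, and let $\overline p$ and $\mathcal L_p$ be the sets of hyperplanes and of lines through the point $p$. A {\sl matching} of $L$ is an injection $f$ from the points to the hyperplanes such that $p\le f(p)$ for every point $p$.

We use two textbook facts (see \cite[Chapter IV]{Bir}). First, if $p$ is a point and $p\nleq x$, then $\rho(p\vee x)=\rho(x)+1$. Second, every interval of $L$ is a geometric lattice. In particular $[p,1]$ is a geometric lattice of rank $r-1$, whose set of points is $\mathcal L_p$ and whose set of hyperplanes is $\overline p$.

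The next two lemmas are standard.

\begin{lemma}\label{complement}
For every line $\ell$ there is an element $z$ of rank $r-2$ such that, for each $a\in\underline\ell$, we have $a\nleq z$, and $a$ is the only point of $\ell$ on the hyperplane $a\vee z$.
\end{lemma}

\begin{proof}
Choose points $c_1,\dots,c_{r-2}$ with $c_i\nleq\ell\vee c_1\vee\dots\vee c_{i-1}$, and let $z$ be their join. Then $\rho(z)=r-2$ and $\ell\vee z=1$. If $a$ and $b$ are distinct points of $\ell$, then $z\le a\vee z\le b\vee a\vee z=1$. Each of these two steps raises the rank by at most $1$, so both are strict.
\end{proof}

\begin{lemma}\label{projection}
If $p$ is a point and $p\nleq x$, then $a\mapsto a\vee p$ is an injection from $\underline x$ to $\mathcal L_p$.
\end{lemma}

\begin{proof}
If $a,b\in\underline x$ are distinct and $a\vee p=b\vee p$, then this line is $a\vee b$, and so $p\le a\vee b\le x$.
\end{proof}

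Hall proved:

\begin{theorem}[\cite{Hal}]\label{hall}
A finite family of finite sets has a system of distinct representatives if, for every $n$, any $n$ members of the family contain at least $n$ elements between them.\qed
\end{theorem}

We now turn to the first question. Suppose that $\kappa=|\mathcal A(L)|$ is infinite. Call a point $p$ {\sl poor} if $|\mathcal L_p|<\kappa$.

\begin{lemma}\label{poor}
Some line contains all the poor points.
\end{lemma}

\begin{proof}
Otherwise there are three poor points $p,q,s$ that are not on a common line. Every point $a$ then satisfies
\[
a=(a\vee p)\wedge(a\vee q)\wedge(a\vee s).
\]
Indeed, the three joins have rank at most $2$, so if their meet were larger than $a$, they would all be the same line. Thus $a$ is determined by the three joins, and
\[
\kappa\le(|\mathcal L_p|+1)(|\mathcal L_q|+1)(|\mathcal L_s|+1).
\]
This is impossible, since a product of three cardinals less than the infinite cardinal $\kappa$ is less than $\kappa$.
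\end{proof}

\begin{theorem}[Farley]\label{main}
Every geometric lattice $L$ of finite rank $r\ge2$ has a matching.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=2$, take the identity map. Let $r\ge3$, and for each point $p$ fix a matching $t_p:\mathcal L_p\to\overline p$ of $[p,1]$.

{\bf Case 1.} {\it $\mathcal A(L)$ is finite.}

If a point $p$ is not on a hyperplane $h$, then by Lemma~\ref{projection}
\begin{equation}\label{inj}
a\mapsto t_p(a\vee p)\quad\text{is an injection from $\underline h$ to $\overline p$,}
\end{equation}
and it sends each $a$ to a hyperplane through $a$.

Suppose $L$ has no matching. By Theorem~\ref{hall}, there is a set $S$ of $n$ points such that $N=\bigcup_{p\in S}\overline p$ has $m<n$ elements; note that $m\ge1$. No hyperplane $h$ contains all of $S$, for then \eqref{inj}, with any point $p\nleq h$, would inject $S$ into $N$. So $k_h=|S\cap\underline h|$ satisfies $1\le k_h<n$ for all $h\in N$.

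Let $Q$ be the set of pairs $(p,h)\in S\times N$ with $p\nleq h$. Each $h\in N$ occurs in exactly $n-k_h>0$ of these pairs, and each $p\in S$ in exactly $m-|\overline p|$. For $(p,h)\in Q$, \eqref{inj} gives $k_h\le|\overline p|$, so $mk_h<n|\overline p|$ and hence $0<n(m-|\overline p|)<m(n-k_h)$. Therefore
\[
1=\sum_{(p,h)\in Q}\frac1{m(n-k_h)}<\sum_{(p,h)\in Q}\frac1{n(m-|\overline p|)}\le1,
\]
a contradiction.

{\bf Case 2.} {\it $\kappa=|\mathcal A(L)|$ is infinite.}

A point $y$ that is not poor lies on at least $\kappa$ hyperplanes, because $t_y$ is injective. We first match a set $D$ of points to distinct hyperplanes through them, in such a way that
\begin{equation}\label{room}
\text{every point $y\notin D$ lies on at least $\kappa$ unused hyperplanes.}
\end{equation}

If no point is poor, take $D=\emptyset$. Otherwise, let $p$ be a poor point, let $\ell$ be a line containing all the poor points (Lemma~\ref{poor}), and take $z$ as in Lemma~\ref{complement}. Let $D$ be the union of the disjoint sets $\underline\ell$ and $\underline z$, and put
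\[
f(a)=
\begin{cases}
t_p(\ell)&\text{if }a=p,\\
t_p(a\vee p)&\text{if }a\in\underline z,\\
a\vee z&\text{if }a\in\underline\ell\setminus\{p\}.
\end{cases}
\]
In each row, $f(a)$ is a hyperplane through $a$. The lines $a\vee p$ with $a\in\underline z$ are distinct by Lemma~\ref{projection}, and they differ from $\ell$ because $a\nleq\ell$. So the first two rows give distinct hyperplanes, all through $p$. By Lemma~\ref{complement}, the third row gives distinct hyperplanes, none through $p$. Thus $f$ is injective.

Let $y\notin D$ be a point. As $y\nleq\ell$, it is not poor, and so it lies on at least $\kappa$ hyperplanes. The first two rows use at most $|\mathcal L_p|<\kappa$ of these. The third row uses at most one, since $y\nleq z$ and so $y\vee z$ is the only hyperplane above both $y$ and $z$. This proves \eqref{room}.

Finally, well-order $\mathcal A(L)\setminus D$ so that each of its points has fewer than $\kappa$ predecessors. Give each point in turn a hyperplane through it that was used neither for $D$ nor for a predecessor. By \eqref{room} there always is one, and the result is a matching of $L$.
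\end{proof}

This completes the proof of Farley's theorem. The construction in Case~2 also answers Bj\"orner's second question, for which we know of no earlier solution. A {\sl maximal proper chain} is a maximal chain of $L\setminus\{0,1\}$; it has one element of each rank $1,\dots,r-1$.

Mason proved:

\begin{theorem}[\cite{Mas}]\label{mason}
A finite geometric lattice of rank at least $2$ has a family of pairwise disjoint maximal proper chains whose union contains every point.\qed
\end{theorem}

\begin{theorem}\label{chains}
Every geometric lattice $L$ of finite rank $r\ge2$ has pairwise disjoint maximal proper chains $C_a$, $a\in\mathcal A(L)$, with $a\in C_a$ for all $a$.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=2$, take $C_a=\{a\}$. Let $r\ge3$. By Theorem~\ref{mason}, we may assume that $\kappa=|\mathcal A(L)|$ is infinite. For each point $p$, fix pairwise disjoint maximal proper chains $T_p(x)$ of $[p,1]$, one for each line $x\in\mathcal L_p$, with $x\in T_p(x)$. For any point $a$ on $x$, the set $\{a\}\cup T_p(x)$ is a maximal proper chain of $L$.

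If no point is poor, let $D=\emptyset$. Otherwise take $p$, $\ell$, $z$, and $D$ as in Case~2 above, choose a chain $0=z_0<z_1<\dots<z_{r-2}=z$, and put
\[
C_a=
\begin{cases}
\{p\}\cup T_p(\ell)&\text{if }a=p,\\
\{a\}\cup T_p(a\vee p)&\text{if }a\in\underline z,\\
\{a\vee z_0,\dots,a\vee z_{r-2}\}&\text{if }a\in\underline\ell\setminus\{p\}.
\end{cases}
\]
In the third row $a\nleq z$, so $\rho(a\vee z_i)=i+1$. Hence each $C_a$ is a maximal proper chain containing $a$. The chains in the first two rows are pairwise disjoint, because they come from distinct lines through $p$. Each of their elements is either above $p$ or a point of $z$. By Lemma~\ref{complement}, each element of a chain $C_a$ in the third row is above $a$ and above no other point of $\ell$. So all the chains $C_a$ with $a\in D$ are pairwise disjoint.

Let $y\notin D$ be a point. The chains in the first two rows have at most $(r-1)|\mathcal L_p|<\kappa$ elements in all. If a chain $C_a$ in the third row has an element above $y$, then $a\vee z=y\vee z$, which holds for at most one $a\in\underline\ell$. Thus fewer than $\kappa$ of the elements used so far are above $y$.

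Now well-order $\mathcal A(L)\setminus D$ as before, and treat its points in turn. When we reach $y$, its predecessors have used fewer than $\kappa$ further elements, since chains are finite. As $y$ is not poor, there are at least $\kappa$ pairwise disjoint chains $T_y(x)$, all above $y$, so one of them contains no used element. Put $C_y=\{y\}\cup T_y(x)$ for such an $x$. The point $y$ is also unused, because the only point in any $C_a$ is $a$.
\end{proof}

Both of Bj\"orner's questions therefore have affirmative answers at every cardinality.

\begin{thebibliography}{99}

\bibitem{ANS} R. Aharoni, C. St.~J. A. Nash-Williams, and S. Shelah, A general criterion for the existence of transversals, {\it Proc. London Math. Soc.} (3) {\bf 47} (1983), 43--68.

\bibitem{BasKel} J. G. Basterfield and L. M. Kelly, A characterization of sets of $n$ points which determine $n$ hyperplanes, {\it Proc. Cambridge Philos. Soc.} {\bf 64} (1968), 585--588.

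\bibitem{Bir} G. Birkhoff, {\it Lattice Theory}, third edition, American Mathematical Society, Providence, 1967.

\bibitem{Bjo76} A. Bj\"orner, On Whitney numbers and matchings in infinite geometric lattices, preprint, Stockholm University, 1976. Cited through \cite{Far}.

\bibitem{Bjo77} A. Bj\"orner, Some combinatorial properties of infinite geometric lattices, preprint, Stockholm University, 1977. Cited through \cite{Far}.

\bibitem{Far} J. D. Farley, A question of Bj\"orner from 1981: Infinite geometric lattices of finite rank have matchings, {\it Australas. J. Combin.} {\bf 82} (2022), 228--236. Theorem numbers refer to the preprint arXiv:2004.11972.

\bibitem{Gre} C. Greene, A rank inequality for finite geometric lattices, {\it J. Combin. Theory} {\bf 9} (1970), 357--364.

\bibitem{Hal} P. Hall, On representatives of subsets, {\it J. London Math. Soc.} {\bf 10} (1935), 26--30.

\bibitem{LinWil} J. H. van Lint and R. M. Wilson, {\it A Course in Combinatorics}, second edition, Cambridge University Press, Cambridge, 2001.

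\bibitem{Mas} J. H. Mason, Maximal families of pairwise disjoint maximal proper chains in a geometric lattice, {\it J. London Math. Soc.} (2) {\bf 6} (1973), 539--542.

\bibitem{Riv} I. Rival (ed.), {\it Ordered Sets} (Banff, 1981), Reidel, Dordrecht, 1982.

\bibitem{Tve} H. Tverberg, On the Milner--Shelah condition for transversals, {\it J. London Math. Soc.} (2) {\bf 13} (1976), 520--524.

\end{thebibliography}

\end{document}
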